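\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\calL}{\mathcal L}
\newcommand{\calX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
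\newtheorem{example}[thm]{Example}

\begin{document}
\title{Optimal denominators for actions on cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Atkin--Lehner operator $W_N$ lowers the $p$-adic valuation of a cusp form in $S_k(\Gamma_1(N))$ by at most $(k-1)/(p-1)$, and we give the corresponding bound for each element of $\SL_2(\ZZ)$ acting on $S_k(\Gamma(N))$. This improves Zywina's bound $k/(p-1)$. For $k\geq 2$, the bound for $W_N$ is attained if and only if there is a nonzero cusp form of weight one in characteristic $p$ whose level is the prime-to-$p$ part of $N$. We also find all the elementary divisors of $W_N$ at a prime that exactly divides $N$, when $N\nmid 12$, and the exact power of every prime $p\geq 23$ in its denominator on $S_k(\Gamma_0(N))$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ and $N$ be positive integers. The action of $\SL_2(\ZZ)$ on $S_k(\Gamma(N))$ does not preserve integrality of Fourier coefficients, and neither does the Atkin--Lehner operator on $S_k(\Gamma_1(N))$. Zywina \cite{Zyw} bounded the denominators that occur, and used his bound to recover these actions exactly from numerical approximations. In \S\ref{SS:bound}, we give a smaller bound that holds for all $k$ and $N$. In \S\ref{SS:optimal}, we say exactly when it is attained. Finer results are stated in \S\ref{SS:divisors} and \S\ref{SS:Gamma0}, and earlier work is discussed in \S\ref{SS:related}.

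\subsection{Background and notation}

For $f$ of weight $k$ and $\gamma=\mat abcd\in\GL_2^+(\QQ)$, put $(f|\gamma)(\tau)=\det(\gamma)^{k/2}(c\tau+d)^{-k}f(\gamma\tau)$. Let $S=\mat0{-1}10$. We normalize $W_N$ as in \cite{Zyw}:
\[
(f|W_N)(\tau):=\tau^{-k}f(-1/(N\tau))=N^k\,(f|S)(N\tau),\qquad\text{so that}\quad W_N^2=(-N)^k.
\]
The forms in $S_k(\Gamma)$ with Fourier coefficients in a ring $R\subseteq\CC$ make up the module $S_k(\Gamma,R)$. We call a form \emph{integral} if its coefficients are algebraic integers.

Throughout, $p$ is a prime and $N=p^rM$ with $p\nmid M$. Fix any field isomorphism $\CC\cong\overline\QQ_p$ and let $v$ be the resulting valuation of $\CC$, with $v(p)=1$. For a modular form $f$ on a congruence subgroup, let $v(f)$ be the least valuation of a Fourier coefficient of $f$. Set
\[
B_{k,N}:=\prod_{\ell|N}\ell^{\lceil k/(\ell-1)\rceil}\qquad\text{and}\qquad C_{k,N}:=\prod_{\ell|N}\ell^{\lfloor k/(\ell-1)\rfloor},
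\]
where $\ell$ runs over primes. Theorems 3.1 and 3.3 of \cite{Zyw} say that $v(f|W_N)\geq v(f)-k/(p-1)$ for $f\in M_k(\Gamma_1(N))$, and hence that $B_{k,N}W_N$ preserves integrality; on $\Gamma_0(N)$, the factor $C_{k,N}$ suffices.

\subsection{The bound}\label{SS:bound}

\begin{thm}\label{T:main}
Take a nonzero $f\in S_k(\Gamma(N))$ and a matrix $\gamma=\mat abcd\in\SL_2(\ZZ)$. Put $n:=N/\gcd(N,c)$. If $p$ divides $n$, then
\[
|v(f|\gamma)-v(f)|\leq k\,v(n)+\frac{k-1}{p-1}.
\]
In particular, if $p$ divides $N$ and $f\in S_k(\Gamma_1(N))$, then
\begin{equation}\label{E:main}
-\frac{k-1}{p-1}\leq v(f|W_N)-v(f)\leq kr+\frac{k-1}{p-1}.
\end{equation}
\end{thm}

\begin{cor}\label{C:main}
Let $f\in S_k(\Gamma(N))$ be integral. Then $n^kB_{k-1,n}\cdot f|\gamma$ is integral. If $f\in S_k(\Gamma_1(N))$, then $B_{k-1,N}\cdot f|W_N$ is integral. If $f\in S_k(\Gamma_0(N))$, then $C_{k-1,N}\cdot f|W_N$ is integral.
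\end{cor}

So $W_N$ introduces no denominators on cusp forms of weight one, and at worst the denominator $2$ on $S_2(\Gamma_0(N))$. For spaces of cusp forms, the algorithm of \cite[\S1.3]{Zyw} can be run with $B_{k-1,N}$ in place of $B_{k,N}$.

\subsection{Optimality}\label{SS:optimal}

Suppose that $p|N$. For $\Gamma=\Gamma_1(N)$ or $\Gamma_0(N)$, define
\[
\delta_p(k,\Gamma):=\max\{v(f)-v(f|W_N): 0\neq f\in S_k(\Gamma)\}.
\]
The prime $p$ occurs with exponent $\max(0,\lceil\delta_p(k,\Gamma)\rceil)$ in the least positive integer $B$ for which $B\cdot W_N$ preserves integrality on $S_k(\Gamma)$.

For $\Gamma'=\Gamma_1(M)$ or $\Gamma_0(M)$, let $S_m(\Gamma',\Fbar)$ be the space of cusp forms of weight $m$ over $\Fbar$ in the sense of Katz; it is recalled in \S\ref{SS:setup}. Let $w(\Gamma')$ be the least $m$ for which it is nonzero. We have $1\leq w(\Gamma')\leq 12$, and $w(\Gamma')\leq 2$ if $\Gamma'$ has positive genus.

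\begin{thm}\label{T:optimal}
Suppose that $p|N$ and $\max(p,M)\geq 5$. Put $w:=w(\Gamma_1(M))$. Then
\[
\frac{k-w}{p-1}\ \leq\ \delta_p(k,\Gamma_1(N))\ \leq\ \frac{k-1}{p-1}-\frac{w-1}{p^{r-1}(p-1)},
\]
where the upper bound holds for all $k$ and the lower bound holds for $k\geq\max(2,w)$.
\end{thm}

The two bounds agree when $r=1$ and when $w=1$. In particular, for $k\geq2$, \emph{the bound \eqref{E:main} is attained if and only if $S_1(\Gamma_1(M),\Fbar)\neq0$.} This criterion holds for all $p$ and $M$, and when it is met, Theorem~\ref{T:main} is sharp for every $\gamma$; see \S\ref{SS:complements}.

For a prime $\ell\equiv3\pmod 4$ with $\ell>163$, the class number of $\QQ(\sqrt{-\ell})$ is odd and larger than $1$, so there is a cuspidal theta series of weight one and level $\ell$. The criterion is thus met at every $p|N$ once $N$ has two such prime factors. \emph{So for a set of levels $N$ of density one and all $k\geq2$, the integers $n^kB_{k-1,n}$ and $B_{k-1,N}$ of Corollary~\ref{C:main} are the least possible.}

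\subsection{Elementary divisors}\label{SS:divisors}

Write $W_N$ as a matrix with respect to a basis of $S_k(\Gamma,\ZZ)$. We call the valuations of its elementary divisors, over the valuation ring of $v$, the \emph{exponents} of $W_N$. The smallest one is $-\delta_p(k,\Gamma)$. Since $W_N^{-1}=(-N)^{-k}W_N$, the multiset of exponents is stable under $e\mapsto kr-e$.

\begin{thm}\label{T:divisors}
Suppose that $N=pM$. Let $(\Gamma,\Gamma')$ be either $(\Gamma_1(N),\Gamma_1(M))$ with $\max(p,M)\geq5$, or $(\Gamma_0(N),\Gamma_0(M))$ with $p\geq5$. Take $k\geq2$. Each exponent of $W_N$ on $S_k(\Gamma)$ has the form $(m-k)/(p-1)$ with $m\in\ZZ$, where $m\equiv k\pmod{p-1}$ in the second case. For every such integer $m<(p+1)k/2$, the multiplicity of $(m-k)/(p-1)$ is
\[
\dim S_m(\Gamma',\Fbar)-\dim S_{m-p+1}(\Gamma',\Fbar).
\]
\end{thm}

This lists the exponents below $k/2$; the symmetry and the dimension of $S_k(\Gamma)$ give the others. Outside weight one, the dimensions in the theorem are the same as over $\CC$.

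\begin{example}
The space $S_{12}(\Gamma_0(11))$ has dimension $10$. For $m=2,12,22,\ldots,62$, the dimensions of $S_m(\SL_2(\ZZ))$ are $0,1,1,2,3,4,4$. So the Smith normal form of $W_{11}$ on $S_{12}(\Gamma_0(11),\ZZ)$ has diagonal entries $11^e$ with $e=0,2,3,4,6,6,8,9,10,12$.
\end{example}

\subsection{The group $\Gamma_0(N)$}\label{SS:Gamma0}

Let $w_0$ be the least weight of a nonzero complex cusp form on $\Gamma_0(M)$. It is $2$ if $X_0(M)$ has positive genus, it is $12,8,6,6$ for $M=1,2,3,4$, and it is $4$ for the other eleven levels of genus zero.

\begin{thm}\label{T:Gamma0}
Suppose that $p\geq5$ divides $N$ and that $N\neq p$. If $r\geq3$, suppose further that $p\geq 2w_0-1$. Then for all even $k\geq w_0$,
\[
\delta_p(k,\Gamma_0(N))=\Big\lfloor\frac{k-w_0}{p-1}\Big\rfloor.
\]
For $k<w_0$, the prime $p$ does not occur in the denominator of $W_N$ on $S_k(\Gamma_0(N))$.
\end{thm}

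The condition $p\geq2w_0-1$ is automatic if $p\geq23$ or if $X_0(M)$ has positive genus. The case $N=p$ is covered by Theorem~\ref{T:divisors}.

\begin{remark}
Some exact values remain undetermined: those for $\Gamma_0(N)$ outside the above hypotheses, and those for $\Gamma_1(N)$ when $k=1$, when $\max(p,M)\leq4$, or when $r\geq2$ and $w\geq2$. For $w=2$ and $k\geq2$, Theorem~\ref{T:optimal} still gives the exact power of $p$ in the denominator unless $k\equiv2\pmod{p-1}$. Example~\ref{Ex:CM} shows that its upper bound can be attained with $w=2$ and any $r$.
\end{remark}

\subsection{Some related results}\label{SS:related}

The bound $k/(p-1)$ was proved for $\Gamma_0(p)$ by Deligne and Rapoport \cite[VII, Proposition 3.20]{DR}. Zywina extended it to $\Gamma_1(N)$ by taking products over cosets, and we borrow that device. Conrad \cite{Con} studied general levels with intersection theory; see the correction in \cite[\S1]{CNS}. By this method and with Klein forms, Kling \cite{Kli} showed that the largest loss of valuation on $M_k(\Gamma(N))$ is exactly $kr+k/(p-1)$ when $k$ is even, $M\geq3$ and $p^r>3$. So Theorem~\ref{T:main} fails without cuspidality.

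Kling also gives an upper bound for cusp forms. Merely counting the zeros at the cusps saves an amount that tends to $0$ as $M$ grows. Our saving of $1/(p-1)$ comes from rounding up at each intermediate cusp in turn, much as in Laufer's computation of the fundamental cycle of a surface singularity. For newforms on $\Gamma_0(N)$, there are much stronger bounds due to \v{C}esnavi\v{c}ius, Neururer and Saha \cite{CNS}. They do not carry over to all integral forms because of congruences between eigenforms.

For weight $2$ and $\Gamma_0(N)$, Theorem~\ref{T:divisors} is due to Edixhoven \cite[\S2]{Edi}. He also found that weight one forms modulo $2$ govern the largest denominator when $2$ exactly divides $N$, and he points out an analogue in weight $p$ \cite[\S3]{Edi}. For $\Gamma_0(p)$ with $p\geq 5$, the inclusion in Proposition~\ref{P:reduction} is a theorem of Rustom \cite{Rus} that extends one of Serre.

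\section{Valuations at the cusps}\label{S:valuations}

\subsection{Known facts}

The spaces of modular forms and of cusp forms on $\Gamma(N)$, $\Gamma_1(N)$ and $\Gamma_0(N)$ are spanned by forms with coefficients in $\ZZ$. A $\ZZ$-basis $\{f_i\}$ of these forms stays independent modulo $p$, so $v(\sum c_if_i)=\min_i v(c_i)$ for all $c_i\in\CC$. To prove that a linear operator lowers $v$ by at most $\delta$, it is therefore enough to show that it takes forms with coefficients in $\ZZ$ to forms of valuation at least $-\delta$.

We use two results of Deligne and Rapoport \cite[VII, 3.10, 3.12 and 3.20]{DR}, extended in this way to complex coefficients. For nonzero $f$, we have
\begin{align}
v(f|\gamma)&=v(f)&&\text{if $f\in M_k(\Gamma(N))$ and $\gamma\in\Gamma_0(p^r)$,}\label{E:DR1}\\
-\tfrac{pk}{p-1}\leq v(f|S)&-v(f)\leq\tfrac{k}{p-1}&&\text{if $f\in M_k(\Gamma_0(p))$.}\label{E:DR2}
\end{align}
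Let $\sigma\in\Aut(\CC)$ act on Fourier coefficients, and define $\lambda\in(\ZZ/N\ZZ)^\times$ by $\sigma(\zeta_N)=\zeta_N^\lambda$, where $\zeta_N=e^{2\pi i/N}$. By a theorem of Shimura, cf.~\cite[\S3]{BN}, every $f\in M_k(\Gamma(N))$ satisfies
\begin{equation}\label{E:Shimura}
\sigma(f|\gamma)=\sigma(f)|\gamma'\quad\text{for $\gamma=\mat abcd$ and $\gamma'\equiv\mat{a}{\lambda b}{\lambda^{-1}c}{d}\bmod N$ in $\SL_2(\ZZ)$.}
\end{equation}
The diamond operators preserve $M_k(\Gamma_1(N),\ZZ)$, and for $f\in M_k(\Gamma_1(N))$ we have
\begin{equation}\label{E:GaloisW}
\sigma(f|W_N)=(\sigma(f)|W_N)|\ang\lambda=(\sigma(f)|\ang{\lambda^{-1}})|W_N,
\end{equation}
cf.~\cite[\S2]{Zyw}.

\subsection{A function on the plane}

Let $f$ be a nonzero modular form of weight $k$ on a congruence subgroup. For a nonzero column vector $x\in\QQ^2$, define
\[
v_f(x):=v(f|\alpha),\quad\text{where $\alpha\in\SL_2(\QQ)$ has first column $x$.}
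\]
Another choice of $\alpha$ only multiplies the coefficients of $f|\alpha$ by roots of unity. We have $v_f(1,0)=v(f)$ and $v_f(0,1)=v(f|S)$.

\begin{lemma}\label{L:basic}
\hfill
\begin{enumerate}
\item We have $v_{fg}=v_f+v_g$, and $v_f(tx)=v_f(x)+k\,v(t)$ for $t\in\QQ^\times$.
\item If $h=\det(\beta)^{k/2}f|\beta$ with $\beta\in\GL_2^+(\QQ)$, then $v_h(x)=v_f(\beta x)$.
\item If $f\in M_k(\Gamma(N))$ and $x\in\ZZ_{(p)}^2\setminus p\ZZ_{(p)}^2$, then $v_f(x)$ depends only on the image of $x$ in $\PP^1(\ZZ/p^r\ZZ)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Gauss's lemma and the identity $F|\mat t00{1/t}=t^kF(t^2\tau)$. For (ii), write $\beta\alpha=\alpha'\mat100D$ with $D=\det\beta$, and use $D^{k/2}F|\mat100D=F(\tau/D)$. For (iii), take two vectors with the same image. After scaling by units of $\ZZ_{(p)}$, they are the first columns of matrices $\gamma,\gamma'\in\SL_2(\ZZ)$ with $\gamma^{-1}\gamma'\in\Gamma_0(p^r)$. Now apply \eqref{E:DR1} to $f|\gamma$.
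\end{proof}

Thus $v_f$ extends to a locally constant function on $\QQ_p^2\setminus\{0\}$, and the lemma remains true for $p$-adic $x$ and $t$. For a basis $x,y$ of $\QQ^2$, define the average
\[
\mu_f(x,y):=\int_{\ZZ_p}v_f(x+pty)\,dt,
\]
where the Haar measure of $\ZZ_p$ is $1$.

\begin{lemma}\label{L:average}
If $f$ is a cusp form and $\det(x,y)>0$, then $\mu_f(y,x)>\mu_f(x,y)-pk/(p-1)$.
\end{lemma}
\begin{proof}
First take any nonzero $G\in M_l(\Gamma(p))$. View $v_G$ as a function on $\PP^1(\FF_p)$ and let $s$ be the sum of its $p+1$ values. Applying \eqref{E:DR2} to the product of the $G|\gamma$ with $\gamma\in\Gamma(p)\backslash\Gamma_0(p)$ gives
\[
-\frac{pl}{p-1}\leq\frac{s-v_G(z)}{p}-v_G(z)\leq\frac{l}{p-1}
\]
for $z=(1,0)$. Replacing $G$ by its translates under $\SL_2(\ZZ)$ gives the same for all $z$. Subtracting, we get $|v_G(z)-v_G(z')|\leq pl/(p-1)$ for all $z,z'\in\PP^1(\FF_p)$. If $G$ is a cusp form, we may apply this to $G^p/\Delta\in M_{pl-12}(\Gamma(p))$, where $\Delta$ is the discriminant form. We find that
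\begin{equation}\label{E:strict}
|v_G(z)-v_G(z')|\leq(pl-12)/(p-1)<pl/(p-1).
\end{equation}

By Lemma~\ref{L:basic}(ii), we may assume that $x,y$ is the standard basis. Choose a multiple $L$ of $p$ with $f\in S_k(\Gamma(L))$. Let $G$ be the product of the $f|\gamma$ with $\gamma\in\Gamma(L)\backslash\Gamma(p)$, and let $e$ be the number of factors. The group $\Gamma(p)$ is transitive on each fibre of $\PP^1(\ZZ/p^{v(L)}\ZZ)\to\PP^1(\FF_p)$. So $v_G(x)=e\,\mu_f(x,y)$ and $v_G(y)=e\,\mu_f(y,x)$, and the lemma follows from \eqref{E:strict} with $l=ek$.
\end{proof}

\section{Integrality of coefficients}

Write $L_c:=\mat10c1$.

\begin{prop}\label{P:rounding}
Suppose that $r\geq1$ and take a nonzero $g\in S_k(\Gamma_1(N),\ZZ)$. For $0\leq i\leq r$, define
\[
b_i:=ki+v(g|L_{N/p^i})\qquad\text{and}\qquad\kappa_i:=k+(p-1)b_i.
\]
\begin{enumerate}
\item For $t\in\ZZ_p$, we have $v_g(t,p^r)=b_{\min(v(t),r)}$. Also $b_0=v(g)$ and $b_r=v(g|W_N)$.
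\item For $1\leq i\leq r$, we have $\kappa_i\in p^{1-i}\ZZ$.
\item For $1\leq i\leq r$, we have $\kappa_i>\sum_{j=1}^{i-1}(p-1)p^{-j}\kappa_{i-j}$.
\item For $1\leq i\leq r$, we have $\kappa_i\geq1$; equivalently, $b_i\geq-(k-1)/(p-1)$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{E:Shimura}, the form $g|L_{N/p^i}$ has coefficients in $\QQ(\zeta_{p^i})$, and its conjugates are the forms $g|L_{uN/p^i}$ with $p\nmid u$. Since $p$ is totally ramified in this field, they all have the same valuation, and it lies in $\varphi(p^i)^{-1}\ZZ$. This proves (ii).

If $v(t)=i\leq r$, then Lemma~\ref{L:basic} gives $v_g(t,p^r)=ki+v_g(1,uN/p^i)=b_i$ for some $u$ prime to $p$. Since $g$ is fixed by $\mat1101$, the value $v_g(t,p^r)$ depends only on $t$ modulo $p^r$. In particular, $b_r=v_g(0,p^r)=kr+v(g|S)=v(g|W_N)$. This proves (i).

For (iii), we use Lemma~\ref{L:average} with $x=(p^i,0)$ and $y=(p^i,p^r)$. By (i), we have $\mu_g(y,x)=b_i$. Now consider $x+pty=(p^i(1+pt),p^{r+1}t)$ and put $j=v(pt)$. The value of $v_g$ at this vector is $kj+b_{i-j}$ if $j<i$, by (i). It is $ki+b_0$ if $j\geq i$, by Lemma~\ref{L:basic}(iii). Each $j\geq1$ occurs with measure $(p-1)p^{-j}$, and the mean of $\min(i,j)$ is $(p-p^{1-i})/(p-1)$. Therefore,
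\[
b_i>\sum_{j=1}^{i-1}(p-1)p^{-j}b_{i-j}+p^{1-i}b_0-\frac{kp^{1-i}}{p-1}.
\]
Since $b_0\geq0$ and $\sum_{j=1}^{i-1}(p-1)p^{-j}=1-p^{1-i}$, this gives (iii).

Finally, suppose that $\kappa_1,\ldots,\kappa_{i-1}\geq1$, which is vacuous for $i=1$. Then $\kappa_i>1-p^{1-i}$ by (iii), and hence $\kappa_i\geq1$ by (ii). Part (iv) follows by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

It suffices to bound $v(f|\gamma)-v(f)$ from below, since we can then replace $(f,\gamma)$ by $(f|\gamma,\gamma^{-1})$. We may thus assume that $f\in S_k(\Gamma(N),\ZZ)$. The form $g:=f(N\tau)$ lies in $S_k(\Gamma_1(N^2),\ZZ)$, and $v(f|\gamma)=v_f(a,c)=v_g(a,Nc)$. The number $t:=p^{2r}/(Nc)$ has valuation $v(n)\geq1$. Proposition~\ref{P:rounding} at level $N^2$ now gives
\[
v(f|\gamma)=v_g(ta,p^{2r})-k\,v(n)\geq-\frac{k-1}{p-1}-k\,v(n),
\]
as required. The case $\gamma=S$ is the lower bound in \eqref{E:main}. Applying that bound to $f|W_N$ gives the upper one. \qed

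\medskip
Corollary~\ref{C:main} follows by varying $p$ and the isomorphism $\CC\cong\overline\QQ_p$, and using \eqref{E:DR1} when $p\nmid n$. For its last assertion, note that $f|W_N$ has rational coefficients for $f\in S_k(\Gamma_0(N),\ZZ)$ by \eqref{E:GaloisW}, so that $v(f|W_N)$ is an integer.

\section{Levels exactly divisible by $p$}\label{S:exact}

For a nonzero modular form $f$ of weight $k$, define
\[
\kappa(f):=k-(p-1)\big(v(f|S)-v(f)\big).
\]
This is additive in products and does not refer to a level. For $g\in M_k(\Gamma_1(N))$, we have $\kappa(g|W_N)=k+(p-1)(v(g|W_N)-v(g))$. Hence, for any $N$,
\begin{equation}\label{E:delta}
(p-1)\,\delta_p(k,\Gamma)=k-\min\{\kappa(f):0\neq f\in S_k(\Gamma)\}.
\end{equation}

\subsection{Setup}\label{SS:setup}

In the rest of \S\ref{S:exact}, we take $N=pM$ and let $\Gamma'$ be as in Theorem~\ref{T:divisors}. Let $R\subseteq\CC$ be the ring of integers of the maximal unramified extension of $\QQ_p$. A bar denotes reduction of $q$-expansions to $\Fbar$.

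Put $\Gamma'':=\Gamma'$ if $\Gamma'=\Gamma_1(M)$ with $M\geq5$, and $\Gamma'':=\Gamma'\cap\Gamma(3)$ otherwise. Then $\Gamma''$ is torsion-free with regular cusps, and both its level and the order of $H:=\Gamma'/\Gamma''$ are prime to $p$. Let $X$ be its modular curve over $\Fbar$, with Hodge bundle $\omega$ and cuspidal divisor $C$. We have
\[
S_m(\Gamma',\Fbar)=H^0(X,\omega^m(-C))^H,
\]
and we identify these forms with their $q$-expansions. Recall from \cite[Chapters 1 and 2]{Katz} and \cite[Chapter 12]{KM} that $\Omega_X\cong\omega^2(-C)$, and that the Hasse invariant $A\in H^0(X,\omega^{p-1})$ has $q$-expansion $1$ and has as divisor the reduced supersingular locus $\Sigma$. The space $S_m(\Gamma',\Fbar)$ vanishes for $m\leq0$, and it is the reduction of $S_m(\Gamma',R)$ for $m\geq2$.

Let $\eps$ be the Teichm\"uller character modulo $p$. We will need a form $E\equiv1\pmod p$ of weight one on $\Gamma'\cap\Gamma_0(p)$, with character $\eps^{-1}$ and coefficients in $\ZZ_p$. For $p=2$, we take Hecke's Eisenstein series on $\Gamma_1(M)$,
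\[
E:=1+\frac{2M}{M-2}\sum_{e\geq1}\Big(\sum_{0<d\equiv1\,(M)}q^{de}-\sum_{0<d\equiv-1\,(M)}q^{de}\Big).
\]
For odd $p$ and an odd character $\chi$ modulo $p$, let $G_\chi=L(0,\chi)/2+\sum_{d,e\geq1}\chi(d)q^{de}$. The number $L(0,\chi)=-p^{-1}\sum_{d=1}^{p-1}d\chi(d)$ has valuation $-1$ if $\chi=\eps^{-1}$ and is $p$-integral otherwise. We take $E:=2G_{\eps^{-1}}/L(0,\eps^{-1})$. We have $G_\chi|W_p=-\mathfrak g(\chi)G_{\chi^{-1}}$, where $\mathfrak g$ is the Gauss sum, and Stickelberger's theorem gives $v(\mathfrak g(\eps^{-j}))=j/(p-1)$ for $0<j<p-1$. So for $p\geq5$ we have $v(E|W_p)=1+1/(p-1)$, that is,
\begin{equation}\label{E:kappaE}
\kappa(E)=0\qquad(p\geq5).
\end{equation}

\subsection{Reduction modulo $p$}\label{SS:reduction}

For $m\in\ZZ$, let $V_m$ be the subspace of $V:=S_k(\Gamma'\cap\Gamma_1(p))$ on which each $\mat abcd\in\Gamma'\cap\Gamma_0(p)$ acts by $\eps(d)^{m-k}$. Then $V$ is the direct sum of the $V_m$ with $m$ taken modulo $p-1$. The projectors are $\ZZ_p$-linear combinations of diamond operators, so they lower neither $v(f)$ nor $v(f|W_N)$, and $V_m$ is spanned by the module $V_m(R)$ of its forms with coefficients in $R$.

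Choose $\varpi$ with $\varpi^{p-1}=-p$. If $\sigma\in\Aut(\CC)$ fixes $R$, then $\lambda\equiv1\pmod M$ and $\sigma(\varpi)=\eps(\lambda)\varpi$. So \eqref{E:GaloisW} shows that
\begin{equation}\label{E:unramified}
\varpi^{m-k}f|W_N\text{ has coefficients in $R[1/p]$ for all $f\in V_m(R)$.}
\end{equation}
Apply the elementary divisor theorem over $R$ to $\varpi^{m-k}W_N$ on each $V_m(R)$. We obtain a basis $\{f_i\}$ of $V$, made up of bases of the $V_m(R)$, such that for all $c_i\in\CC$,
\begin{equation}\label{E:adapted}
v\Big(\sum c_if_i\Big)=\min_i v(c_i)\quad\text{and}\quad v\Big(\sum c_if_i|S\Big)=\min_i\big(v(c_i)+v(f_i|S)\big).
\end{equation}
If $f_i\in V_m$, then $\kappa(f_i)$ is an integer congruent to $m$ modulo $p-1$ by \eqref{E:unramified}. Define
\[
\Lambda_m:=\{f\in V_m(R):v(f|S)\geq(k-m)/(p-1)\}\quad\text{and}\quad F_m:=\{\bar f:f\in\Lambda_m\}.
\]
By \eqref{E:adapted}, the $\bar f_i$ with $f_i\in V_m$ and $\kappa(f_i)\leq m$ form a basis of $F_m$.

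\begin{prop}\label{P:reduction}
We have $F_m\subseteq S_m(\Gamma',\Fbar)$. Equality holds if $k\geq2$ and $m\leq(p+1)k-p-2$.
\end{prop}
\begin{proof}
Let $\calX$ be the Deligne--Rapoport model over $R$ of the modular curve of $\Gamma''\cap\Gamma_0(p)$, cf.~\cite[V.1 and VI.6]{DR}. It is regular. Its special fibre is reduced and consists of two smooth curves $X_\infty$ and $X_0$ that cross transversally at the supersingular points. The map to $X$ is an isomorphism on $X_\infty$ and is purely inseparable of degree $p$ on $X_0$. The cuspidal divisor $\mathcal C$ cuts out on each component a reduced divisor of degree $\deg C$. A modular form $f$ has multiplicities $v(f)$ and $v(f|S)$ along $X_\infty$ and $X_0$, respectively \cite[VII, 3.10]{DR}.

View $E^{p-1}$ as a rational section of $\omega^{p-1}$ on $\calX$. Its horizontal multiplicities are divisible by $p-1$, since there are no elliptic points and the stabilizers of the cusps lie in $\Gamma_1(p)$. Its multiplicity along $X_0$ is $1$ modulo $p-1$, by the argument for \eqref{E:unramified}. So its divisor is $X_0+(p-1)D$ for a divisor $D$ whose support does not contain $X_\infty$. On $X_\infty$, the section $E^{p-1}$ restricts to $A$ and the divisor $X_0$ restricts to $\Sigma$. Therefore, $D$ restricts to $0$.

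Define $\calL:=\omega^m(-\mathcal C+(k-m)D)$. A comparison of multiplicities shows that $f\mapsto f/E^{k-m}$ identifies $\Lambda_m$ with $H^0(\calX,\calL)^H$. We have $\calL|_{X_\infty}=\omega^m(-C)$, and the restriction of $f/E^{k-m}$ has $q$-expansion $\bar f$. This proves the inclusion.

Now take $k\geq2$ and $1\leq m\leq(p+1)k-p-2$. Since $p\nmid|H|$, equality holds if $H^1(\calX,\calL')=0$, where $\calL':=\calL(-X_\infty)\cong\calL(X_0)$. It is enough to check this vanishing on the special fibre. Say that a line bundle on $X_\infty$ or $X_0$ has \emph{weight} $j$ if its degree is $j\deg_X\omega-\deg C$. Its $H^1$ vanishes if $j\geq3$, and twisting by $-\Sigma$ lowers its weight by $p-1$. The bundle $\calL'$ has weight $m+p-1$ on $X_\infty$. Its degree on the generic fibre is $(p+1)k\deg_X\omega-2\deg C$, so its weight on $X_0$ is
\[
m^*:=(p+1)k-m-(p-1)\geq3.
\]
Restriction from the special fibre to one component is surjective, and its kernel is $\calL'(-\Sigma)$ on the other component. So $H^1(\calX,\calL')=0$ if $m\geq3$, and also if both $m+p-1\geq3$ and $m^*\geq p+2$. The latter conditions hold if $m=1$ and $p\geq3$, and if $m=2$ and $k\geq3$. Two cases remain.

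\smallskip
\noindent$\bullet$ \textbf{Case 1}: \emph{$m=k=2$.} Every element of $S_2(\Gamma',\Fbar)$ lifts to $S_2(\Gamma',R)$, which is contained in $\Lambda_2$ by \eqref{E:DR1}.

\smallskip
\noindent$\bullet$ \textbf{Case 2}: \emph{$m=1$ and $p=2$.} The operator $W_M$ acts invertibly on forms on $\Gamma_1(M)$ over $R$ and over $\overline\FF_2$, compatibly with products and reduction. It takes $A$ to a multiple of $A$, since it preserves $\Sigma$. Take $\Phi\in S_1(\Gamma',\overline\FF_2)$ and lift $A\Phi$ to $h\in S_2(\Gamma',R)$. The reduction of $h|W_M$ is then the $q$-expansion $\Psi(q)$ of a cusp form of weight one. The series $\Psi(q^2)$ is the square of a Galois conjugate of $\Psi$, so it is the reduction of $h'|W_M$ for some $h'\in S_2(\Gamma',R)$. Put $f:=h(\tau)-4h'(2\tau)$ and $E':=E(\tau)-2E(2\tau)$. Then
\[
f|W_{2M}=4\big((h|W_M)(2\tau)-h'|W_M\big),\qquad E'|W_{2M}=2\big((E|W_M)(2\tau)-E|W_M\big).
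\]
Both differences are divisible by $2$, so $v(f|S)\geq1$ and $v(E'|S)\geq1$. Thus $f\cdot(E')^{k-2}$ lies in $\Lambda_1$, and it reduces to $\Phi$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:divisors}}

The space $S_k(\Gamma)$ is $V$ in the first case and $V_k$ in the second. By \eqref{E:adapted}, the exponents are the numbers $v(f_i|W_N)=k-(\kappa(f_i)-k)/(p-1)$ with $f_i\in S_k(\Gamma)$. By their symmetry, they are also the numbers $(\kappa(f_i)-k)/(p-1)$. There are $\dim F_m-\dim F_{m-p+1}$ indices $i$ with $\kappa(f_i)=m$. For $k\geq2$, an integer $m<(p+1)k/2$ is at most $(p+1)k-p-2$. The theorem thus follows from Proposition~\ref{P:reduction}. \qed

\subsection{Extracting roots}

The following lemma will let us pass to higher powers of $p$.

\begin{lemma}\label{L:roots}
Let $F$ be a cusp form on $\Gamma'\cap\Gamma_1(p)$ with $v(F)=0$, and let $P\geq1$ be a power of $p$. If $\bar F$ is a $P$-th power in $\Fbar[\![q]\!]$, then $\kappa(F)\geq P\cdot w(\Gamma')$.
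\end{lemma}
\begin{proof}
Let $I\to X$ be the Igusa curve, that is, the cyclic cover obtained by adjoining a section $\alpha$ of $\omega$ with $\alpha^{p-1}=A$. It is totally ramified over $\Sigma$, where $\alpha$ has simple zeros, and it is \'etale elsewhere. The group $H$ acts on $I$ and fixes $\alpha$. We expand functions at the cusp above $\infty$ where $\alpha$ has expansion $1$. Let $\mathcal P_m$ be the space of functions on $I$ that vanish at the cusps and whose only poles lie over $\Sigma$ and have order at most $m$. Decomposing under the group of the cover gives
\[
\mathcal P_m^H=\bigoplus_{m-p+1<j\leq m}\alpha^{-j}S_j(\Gamma',\Fbar),
\]
cf.~\cite[\S2]{Gro}.

Write $F=\sum c_if_i$ in the basis of \S\ref{SS:reduction} for the weight of $F$. If $c_i$ is a unit, then $\kappa(f_i)\leq\kappa(F)$ by \eqref{E:adapted}. So by Proposition~\ref{P:reduction}, the series $\bar F$ is the expansion of a nonzero $\phi\in\mathcal P_m^H$ with $m\leq\kappa(F)$. A function whose expansion is a $p$-th power has zero differential, and so is a $p$-th power. Hence $\phi=\psi^P$ for a unique $\psi$, which lies in $\mathcal P_{\lfloor m/P\rfloor}^H$. Therefore, $w(\Gamma')\leq m/P$.
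\end{proof}

\section{Optimality}

In this section $r\geq1$ is arbitrary, and $P:=p^{r-1}$.

\subsection{Proof of Theorem~\ref{T:optimal}}

If $k\geq\max(2,w)$, then $w\leq(p+1)k-p-2$. Proposition~\ref{P:reduction} gives a form $f\in S_k(\Gamma_1(pM))$ with $\kappa(f)\leq w$, and the lower bound follows from \eqref{E:delta}.

For the upper bound, take a nonzero $g\in S_k(\Gamma_1(N),\ZZ)$ and put $f:=g|W_N$. We must show that $k+(p-1)v(f)\geq1+(w-1)/P$. Define
\[
F(\tau):=\prod_\sigma\prod_{u=0}^{P-1}\sigma(f)\Big(\frac{\tau+u}{P}\Big),
\]
where $\sigma$ runs over the $P$ elements of $\Gal(\QQ(\zeta_N)/\QQ(\zeta_{pM}))$. By \eqref{E:GaloisW}, the product of the $\sigma(f)$ is a form on $\Gamma_0(N)\cap\Gamma_1(pM)$. Substituting $\tau/P$ turns it into a form on $\{\mat abcd\in\Gamma_1(pM):P|b\}$, whose cosets in $\Gamma_1(pM)$ are represented by the matrices $\mat1u01$. Hence $F\in S_{kP^2}(\Gamma_1(pM))$.

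Each $\sigma$ lies in the inertia group at $p$, and $\zeta_P$ reduces to $1$. So $v(F)=P^2v(f)$, and after scaling, all $P^2$ factors have the same nonzero reduction in $\Fbar[\![q^{1/P}]\!]$. Their product is a $P$-th power in $\Fbar[\![q]\!]$. Lemma~\ref{L:roots} gives $\kappa(F)\geq Pw$.

We now estimate $v(F|S)$. By \eqref{E:GaloisW}, we have $\sigma(f)=g'|W_N$ with $g'\in S_k(\Gamma_1(N),\ZZ)$. By Lemma~\ref{L:basic}(ii), the factor indexed by $(\sigma,u)$ contributes $v_{\sigma(f)}(u,P)=v_{g'}(-P,Nu)$. This is at least $k(r-1)$ if $u=0$. Otherwise, it is at least $k\,v(u)-(k-1)/(p-1)$ by Proposition~\ref{P:rounding}. The mean of $\min(v(u),r-1)$ is $(1-1/P)/(p-1)$, so we obtain $v(F|S)\geq P^2(1-1/P)/(p-1)$. Therefore,
\[
Pw\leq\kappa(F)\leq P^2\big(k+(p-1)v(f)-1+1/P\big),
\]
which is the required inequality. \qed

\subsection{Complements}\label{SS:complements}

Suppose that $p\leq3$ and $M\leq4$. On $X_1(5M)$, the degree of $\omega$ is $1,3,8,12$ and the number of cusps is $4,8,16,20$ for $M=1,2,3,4$. So there are no cusp forms of weight one over $\Fbar$ of level $5M$, or of level $M$. By \eqref{E:delta} and Theorem~\ref{T:optimal} at level $5N$, the bound \eqref{E:main} is not attained. The criterion of \S\ref{SS:optimal} thus holds in these cases too.

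Next suppose that $w=1$ and $k\geq2$. By Theorem~\ref{T:optimal}, there is an $h\in S_k(\Gamma_1(pM),\ZZ)$ with $v(h)=0$ and $v(h|S)=-k-(k-1)/(p-1)$. Put $f:=h(P\tau)$ and take $\gamma$ as in Theorem~\ref{T:main}. Since $v(c/P)=1-v(n)\leq0$, we have
\[
v(f|\gamma)=v_h(a,c/P)=k(1-v(n))+v(h|S)=-k\,v(n)-\frac{k-1}{p-1}.
\]
So the single form $f$ attains the bound of Theorem~\ref{T:main} for every $\gamma$.

\begin{example}\label{Ex:CM}
Take $M=27$ and $p\equiv1\pmod3$. The curve $X_1(27)$ has positive genus and $30$ cusps, while $\deg\omega=27$, so $w=2$. Let $\pi$ be a prime element of $\OO=\ZZ[\zeta_3]$ dividing $p$. Define $g:=\sum\pm q^{|\alpha|^2}$, summed over $\alpha\in\OO$ with $\alpha\equiv1\pmod3$ and $\alpha\equiv\pm1\pmod{\pi^r}$. This is a combination of theta series of ray class characters modulo $3\pi^r$ that ramify at $\pi$ but not at its conjugate. So $g\in S_1(\Gamma_1(N),\ZZ)$. Poisson summation gives
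\[
g|W_N=-\sqrt{-3}\sum_{\beta\in\OO}\psi(\beta)(\zeta^\beta-\zeta^{-\beta})\,q^{|\beta|^2},
\]
where $\psi$ is a primitive additive character of $\OO/3\OO$, $\zeta$ has order $p^r$, and the exponents are read in $\OO_\pi=\ZZ_p$. Modulo $(\zeta-1)^2$, the coefficient of $q$ in the sum is $2(\zeta-1)\sum_{\beta\in\OO^\times}\psi(\beta)\beta$. The last sum is the Gauss sum of a primitive character of $(\OO/3\OO)^\times\cong\OO^\times$, so it is a unit at $p$. Hence $\kappa(g|W_N)\leq1+1/P$. By \eqref{E:delta} and \eqref{E:kappaE}, the form $E^{k-1}\cdot g|W_N$ shows that the upper bound in Theorem~\ref{T:optimal} is an equality here for all $k$ and $r$.
\end{example}

\section{Cusp forms on $\Gamma_0(N)$}

We now prove Theorem~\ref{T:Gamma0}. Note that $w(\Gamma_0(M))=w_0$, since there are no forms of odd weight and forms of weight at least $2$ lift. Also, $\delta_p(k,\Gamma_0(N))$ is an integer when $S_k(\Gamma_0(N))\neq0$, since $W_N$ has a rational matrix.

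\subsection{The lower bound}

Let $m$ be the least integer with $m\geq w_0$ and $m\equiv k\pmod{p-1}$. It is even and at most $k$. By \eqref{E:delta}, we need a nonzero form in $S_k(\Gamma_0(N))$ with $\kappa\leq m$. If there is a nonzero $h\in S_m(\Gamma_0(M))$, then $hE^{k-m}$ will do by \eqref{E:DR1} and \eqref{E:kappaE}. Such an $h$ exists if $M>1$, since then $M_2(\Gamma_0(M))\neq0$, and also if $M=1$ and $m\neq14$.

Suppose that $M=1$ and $m=14$, so $r\geq2$. Let $\phi(\tau,z)=(y-2+y^{-1})q+\cdots$, with $y=e^{2\pi iz}$, be the Jacobi cusp form of weight $10$ and index $1$; its coefficients are integers \cite[\S3]{EZ}. By its transformation laws, the functions $\phi_u:=\phi(\tau,u/p)$ are cusp forms that satisfy $\phi_u|\gamma=\phi_{du}$ for $\gamma=\mat abcd\in\Gamma_0(p^2)$, and $\phi_u|S=q^{u^2/p^2}\phi(\tau,u\tau/p)$. So $f:=\sum_{u=1}^{p-1}\eps(u)^{-4}\phi_u$ has character $\eps^4$ and $v(f|S)\geq0$. Its coefficient of $q$ is $2\mathfrak g(\eps^{-4})$ if $p\geq7$ and $-10$ if $p=5$, so $v(f)\leq4/(p-1)$. Thus $\kappa(f)\leq14$, and $fE^{k-10}$ is the required form.

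\subsection{The upper bound}

It suffices to prove, for every even $k$, that
\begin{equation}\label{E:goal}
k+(p-1)\,v(g|W_N)\geq w_0\quad\text{for all }g=\sum a_\nu q^\nu\in S_k(\Gamma_0(N),\ZZ).
\end{equation}
We argue by induction on $r$. For $r=1$, this is Lemma~\ref{L:roots} with $P=1$, applied to a multiple of $g|W_N$.

Put $s:=p$ if $r=2$ and $s:=p^2$ if $r\geq3$. For $u\in\ZZ/s\ZZ$, define
\[
g_u:=\sum_{\nu\equiv u\,(s)}a_\nu q^\nu=\frac1s\sum_{t\bmod s}\zeta_s^{-ut}g(\tau+t/s).
\]
For $\gamma=\mat abcd\in\Gamma_0(N)$, the matrix $\mat1{t/s}01\gamma\mat1{-t'/s}01$ lies in $\Gamma_0(N)$ when $t'\equiv td(a+tc/s)^{-1}\pmod s$. So
\begin{equation}\label{E:twist}
g_u|\gamma=\frac1s\sum_{t\bmod s}\zeta_s^{-ut}g(\tau+t'/s),\qquad\text{and hence}\quad g_u|\gamma=g_{ua^2}\text{ if }s^2|c.
\end{equation}

\smallskip
\noindent$\bullet$ \textbf{Case 1}: \emph{$r=2$.} Take $u$ with $g_u\neq0$. Both $g_u$ and $f_u:=g_u|W_N$ are forms on $\Gamma_0(N)\cap\Gamma_1(p)$. Since $g_u^p$ has period $1/p$, the form $f_u^p$ is fixed by $L_{pM}$, and so it is a form on $\Gamma_0(M)\cap\Gamma_1(p)$. Lemma~\ref{L:roots} with $P=p$ gives $\kappa(f_u)\geq w_0$. So each $g_u$ satisfies the inequality in \eqref{E:goal}, and hence so does their sum $g$.

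\smallskip
\noindent$\bullet$ \textbf{Case 2}: \emph{$r\geq3$.} Write $g=g'(p\tau)+g''$, where $g':=\sum a_{p\nu}q^\nu$ and $g'':=\sum_{p\nmid u}g_u$. Since $p^2|N$, we have $g'\in S_k(\Gamma_0(N/p),\ZZ)$. We also have $g'(p\tau)|W_N=g'|W_{N/p}$. By induction, it remains to prove \eqref{E:goal} for $g''\in S_k(\Gamma_0(N),\ZZ)$, which we may assume is nonzero.

Take $u$ prime to $p$ with $g_u\neq0$. For $\gamma=L_N$, we have $t'\equiv t-t^2N/p^2\pmod{p^2}$ in \eqref{E:twist}. So the coefficient of $q^\nu$ in $g_u|L_N$ is
\[
a_\nu\,p^{-2}\sum_{t\bmod p^2}\zeta_{p^2}^{(\nu-u)t-\nu t^2N/p^2}.
\]
The sum vanishes unless $\nu\equiv u\pmod p$. In that case, it is $p$ times a linear or quadratic exponential sum over $\FF_p$, and such a sum has valuation at least $1/2$. Hence $v(g_u|L_N)\geq-1/2$.

Apply Proposition~\ref{P:rounding} to $g_u$ at level $pN$, and define the integer $K:=(p-1)(k-1/2)$. We have just shown that $\kappa_1\geq k+K\geq pK/(p-1)$. Part (iii) of the proposition then gives, by induction on $i\geq2$,
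\[
\kappa_i>(1-p^{2-i})K+p^{2-i}K=K.
\]
Taking $i=r+1$ yields $v(g_u|W_{pN})\geq(K-k)/(p-1)$, and the right side is the valuation of an element of $\QQ(\zeta_p)$.

By \eqref{E:GaloisW} and \eqref{E:twist}, we have $\sigma(g_u|W_{pN})=g_{u\lambda^2}|W_{pN}$. So $g_u|W_{pN}$ has coefficients in $\QQ(\zeta_{p^2})$, and its trace to $\QQ(\zeta_p)$ is the sum of the $g_{u'}|W_{pN}$ with $u'\equiv u\pmod p$. This trace maps $\ZZ_{(p)}[\zeta_{p^2}]$ into $p\ZZ_{(p)}[\zeta_p]$. Therefore,
\[
v(g''|W_N)=v(g''|W_{pN})-k\geq1+\frac{K-k}{p-1}-k=\frac12-\frac{k}{p-1}.
\]
The even integer $k+(p-1)v(g''|W_N)$ is thus at least $(p-1)/2\geq w_0-1$. Since $w_0$ is even, it is at least $w_0$. This proves \eqref{E:goal} and Theorem~\ref{T:Gamma0}. \qed

\end{document}
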